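\documentclass[preprint,11pt,numbers,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\EG}{\Delta E^{\mathrm{GDM}}_{AB}}

\begin{document}

\begin{frontmatter}

\title{Quantum gravitodiamagnetic interaction at arbitrary separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within low-energy quantum gravity, we study the gravitodiamagnetic interaction of two weakly gravitating spherical objects without assuming that they are small compared with their separation $r$. From the Regge-Wheeler equation, we obtain the gravitodiamagnetizability for every multipole and every frequency. We then sum two-graviton exchange over all multipoles and find the potential at order $G^2$, exactly in the ratio of size to separation. It is a series in the radial mass moments with explicit rational coefficients, and it converges whenever there is a gap between the objects. Its first term is the $r^{-11}$ potential of Hao, Hu and Yu. Every further term is attractive, so the $r^{-11}$ law is a lower bound on the strength of the interaction, too small by a factor of more than four for equal uniform spheres near contact. The singularity at contact has a universal coefficient, and a small object at a distance $z$ from the surface of a large one has a potential that scales as $z^{-4}$. We also obtain, to all orders in the sizes, the cross interactions of the gravitodiamagnetic response with the mass of the other object and, in the near regime, with its gravitoelectric response. Both are attractive.
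\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec_intro}

Quantum fluctuations of the gravitational field correct Newton's law. At distances far above the Planck length, these corrections can be calculated by treating general relativity as an effective field theory~\cite{Donoghue1994}. For two point masses, the leading quantum term of the scattering potential is $-41\hbar G^2m_1m_2/(10\pi c^3r^3)$~\cite{BDH2003}.

An extended object also responds to the fluctuating curvature, which leads to gravitational analogs of the Casimir-Polder force~\cite{CP1948}. Induced mass quadrupoles~\cite{Ford2016,Wu2016,Holstein2017} and induced mass-current quadrupoles~\cite{hao2024} each give an attraction that changes from $r^{-10}$ to $r^{-11}$ when $r$ exceeds the transition wavelength, while the cross term of the two is repulsive~\cite{hao2025}. The effects of a boundary~\cite{Hu2017} and of a thermal bath~\cite{Wu2017,Cheng2026} have been studied as well. Recently, Hao, Hu and Yu~\cite{hao2026} considered the coupling quadratic in the gravitomagnetic field, which they named gravitodiamagnetic. For two spherically symmetric objects, their potential is
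\beq \label{HHY}
\EG(r)\simeq-\frac{3987\hbar cG^2}{25\pi r^{11}}\sigma_A\sigma_B,\qquad
\sigma_{A(B)}=\frac{M_4^{A(B)}}{9c^2},
\eeq
where $M_4$ is the fourth radial moment of the mass density.

Eq.~\eqref{HHY}, however, requires $r\gg a$, with $a$ the size of the objects. The corrections were estimated in Ref.~\cite{hao2026} to be generically of relative order $a/r$, but were not calculated. To remove this restriction one needs all the higher multipoles. One also needs their frequency dependence, because the exchanged gravitons have wavelengths comparable to the gap between the objects. The static gravitomagnetic response of a fluid sphere is known for every multipole~\cite{Damour2009,Landry2015}, but it does not suffice even for the first correction. For scalar and electromagnetic fields, the corresponding problem is treated by scattering methods~\cite{FS1970,Emig2007}, and it has been solved at all separations for weakly coupled spheres~\cite{MW2008,MPW2008}. For gravity, planar material bodies have been considered~\cite{Quach2015}, but we know of no such solution for two finite objects.

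In this work, we determine the gravitodiamagnetic potential of two spherical objects at order $G^2$ for every separation at which there is a gap between them. The result, Eq.~\eqref{main}, holds for arbitrary density profiles. We use it to fix the sign of the force at all separations, to find its behavior near contact, and to obtain the cross interactions in which only one of the two objects responds gravitodiamagnetically.

Latin indices $i,j,\ldots$ on tensors are spatial, and angular brackets denote the symmetric traceless part. We set $c=\hbar=1$, except in the final expressions for the potentials.

\section{The gravitodiamagnetic coupling}
\label{sec_coupling}

We model each object as a nonrotating, weakly self-gravitating sphere of perfect fluid. Its density $\rho(y)\geq0$ is an arbitrary function of the distance $y$ from its center, and $a$ is its outer radius. Its radial mass moments are
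\beq
M_{2n}=\int d^3\mathbf{y}\,\rho(y)\,y^{2n},
\eeq
so that $M_0$ is the total mass. A perfect fluid has no shear restoring force, and hence no odd-parity oscillations that could give a paramagnetic response.

Seen from outside, the object is a point mass with additional couplings to the curvature at its center~\cite{GR2006,Bini2012}. By rotational and inversion symmetry, the quadratic couplings split into an even-parity part, built from the gravitoelectric field $E_{ij}=-C_{0i0j}$, and an odd-parity part, built from the gravitomagnetic field $B_{ij}=\frac12\epsilon_{ikl}C_{kl0j}$. Here $C_{\alpha\beta\gamma\delta}$ is the Weyl tensor. The odd-parity part is the complete gravitodiamagnetic coupling,
\beq \label{LGDM}
L_{\mathrm{GDM}}=-\frac12\sum_{\ell\geq2}B_L\,\sigma_\ell(\omega)\,B_L,\qquad
B_L=\partial_{\langle i_1}\cdots\partial_{i_{\ell-2}}B_{i_{\ell-1}i_\ell\rangle},
\eeq
where $\sigma_\ell(\omega)$ is a power series in $\omega^2=-\partial_t^2$. A positive $\sigma_\ell$ is diamagnetic. The isotropic Hamiltonian of Ref.~\cite{hao2026} is the single term $\sigma_2(0)=M_4/45$.

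We fix the functions $\sigma_\ell(\omega)$ by matching to gravitational-wave scattering, a standard procedure that is independent of the choice of coordinates (see, e.g., Ref.~\cite{Ivanov2026}). Let $\theta$ be the scattering angle and $s=\sin^2(\theta/2)$, so that the squared momentum transfer is $q^2=4\omega^2s$. To first order in the even- and odd-parity phase shifts $\delta^\pm_\ell$, the helicity-preserving and helicity-reversing amplitudes are~\cite{Dolan2008}
\beq \label{partial}
\begin{aligned}
f&=\frac{1}{2\omega}\sum_{\ell\geq2}(2\ell+1)(\delta_\ell^++\delta_\ell^-)\,d^\ell_{2,2}(\theta),\\
g&=\frac{1}{2\omega}\sum_{\ell\geq2}(2\ell+1)(\delta_\ell^+-\delta_\ell^-)\,d^\ell_{2,-2}(\theta),
\end{aligned}
\eeq
where $d^\ell_{2,\pm2}$ are Wigner functions.

The $\ell$th term of Eq.~\eqref{LGDM} contributes only to $\delta^-_\ell$. To normalize it, we write the transverse-traceless perturbation as $h_{ij}=\sqrt{32\pi G}\,\phi_{ij}$, with $\phi_{ij}$ canonically normalized. A plane wave of unit amplitude has $|B_L|^2=8\pi G\omega^{2\ell}\,2^{\ell-2}/\binom{2\ell}{\ell+2}$. The last factor is the squared Clebsch-Gordan coefficient that couples $\ell-2$ longitudinal unit vectors and a helicity-two tensor to total spin $\ell$. Equating the forward Born amplitude $-\sigma_\ell|B_L|^2/4\pi$ to that in Eq.~\eqref{partial}, we obtain
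\beq \label{match}
\delta_\ell^{\mathrm{GDM}}=-\frac{2^\ell(\ell+2)!\,(\ell-2)!}{(2\ell+1)!}\,G\,\omega^{2\ell+1}\sigma_\ell(\omega).
\eeq
Here $\delta_\ell^{\mathrm{GDM}}$ is the odd-parity phase shift of the object minus that of a point particle of the same mass.

This phase shift can be calculated from the Regge-Wheeler equation. To first order in $G$, and for any value of $\omega a$, we find (see \ref{appA})
\beq \label{delta}
\delta_\ell^{\mathrm{GDM}}=-(-1)^\ell G\omega\sum_{n\geq\ell}\frac{(-4\omega^2)^nM_{2n}}{(2n+1)!}\,\varepsilon_{\ell n},
\eeq
where
\beq \label{eps}
\varepsilon_{\ell n}=\frac{[(n-1)!]^2\,[n(n+3)+\ell(\ell+1)]}{(n-\ell)!\,(n+\ell+1)!}.
\eeq
In \ref{appB}, we recover the same expression independently by adding the scattering amplitudes of the individual mass points. Thus, Eq.~\eqref{delta} also describes a spherical distribution of particles when binding effects are neglected.

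Comparing Eqs.~\eqref{match} and \eqref{delta} at imaginary frequency $\omega=iu$ gives
\beq \label{sigma}
\sigma_\ell(iu)=\frac{(2\ell+1)!}{2^\ell(\ell+2)!\,(\ell-2)!}
\sum_{n\geq\ell}\frac{4^n\varepsilon_{\ell n}}{(2n+1)!}\,M_{2n}\,u^{2(n-\ell)}.
\eeq
Since $M_{2n}\leq M_0a^{2n}$, this series converges for all $u$. Every term is positive, so the object is gravitodiamagnetic in every multipole and at every imaginary frequency. The static limit is
\beq
\sigma_\ell(0)=\frac{2^{\ell+1}(\ell-1)}{(\ell+1)\,(2\ell+1)!}\,M_{2\ell}.
\eeq
This is, in our normalization, the post-Newtonian Love number of an irrotational fluid found by Landry and Poisson~\cite{Landry2015}. For $\ell=2$ it equals $M_4/45$, the value obtained from Fermi coordinates in Ref.~\cite{hao2026}.

The sum over $\ell$ in Eq.~\eqref{partial} can be performed exactly. It is convenient to define $\mu$ and $x$ by
\beq \label{mux}
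q^2=-\mu^2,\qquad \omega^2=-u^2=-\tfrac14\mu^2x^2,\qquad s=x^{-2}.
\eeq
As shown in \ref{appB}, the gravitodiamagnetic amplitudes then take the form
\beq \label{fg}
f^{\mathrm{GDM}}=-G\sum_{n\geq2}\frac{\mu^{2n}M_{2n}}{(2n+1)!}\,\mathcal F_n(x),\qquad
g^{\mathrm{GDM}}=G\sum_{n\geq2}\frac{\mu^{2n}M_{2n}}{(2n+1)!}\,\mathcal G_n(x),
\eeq
where the polynomials $\mathcal F_n$ and $\mathcal G_n$ are
\begin{align}
\mathcal F_n(x)&=(1-x^2)^2\sum_{j=0}^{n-2}\gamma_{nj}\,x^{2j},&
\gamma_{nj}&=\frac{j+2}{2}\Big(1-\frac jn\Big)\Big(1-\frac{j+2}{n+1}\Big),\label{Fn}\\
\mathcal G_n(x)&=\frac{n-1}{n+1}\,(1-\beta_nx^2),&
\beta_n&=\frac{n-2}{2n}.\label{Gn}
\end{align}

The signs and bounds below all follow from two properties of these polynomials. For $0\leq x<1$,
\beq \label{mono}
0<\mathcal F_n\leq\mathcal G_n,\qquad
\text{and both increase with $n$ to the limit }1-\tfrac12x^2.
\eeq
Indeed, $\gamma_{nj}$ increases with $n$ to $(j+2)/2$, and $(1-x^2)^2\sum_{j\geq0}\frac12(j+2)x^{2j}=1-\frac12x^2$. The function $\mathcal G_n$ is linear in $x^2$, and its endpoint values $1-\frac{2}{n+1}$ and $\frac12-\frac{1}{n(n+1)}$ increase to $1$ and $\frac12$. Finally, $\gamma_{nj}\leq\frac{j+2}{2}\frac{n-1}{n+1}$ and $\beta_n<\frac12$ give $\mathcal F_n\leq\frac{n-1}{n+1}(1-\frac12x^2)\leq\mathcal G_n$.

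\section{The quantum gravitodiamagnetic interaction}
\label{sec_int}

We now take two objects A and B at rest, with radii $a_A$ and $a_B$ and with centers separated by $\mathbf r$. As in Ref.~\cite{hao2026}, the gravitodiamagnetic interaction is the two-graviton exchange energy with a gravitodiamagnetic vertex on each object. We first express it through the scattering amplitudes. The resulting formula is the spin-two version of the dispersion formula of Feinberg and Sucher~\cite{FS1970,Holstein2017}, and we include a short derivation to fix its normalization.

Let $W_A$ and $W_B$ be the quadratic vertices defined by Eq.~\eqref{LGDM}, and let $D$ be the graviton propagator at imaginary frequency. The term of the vacuum energy that is bilinear in the vertices is
\beq \label{trace}
\EG=-\int_0^\infty\frac{du}{2\pi}\,\mathrm{Tr}\,(W_ADW_BD).
\eeq
Consider one term in the derivative expansion of each vertex. The vertices are gauge invariant, so we may use a covariant propagator, and the trace becomes
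\beq
\mathrm{Tr}\,(W_ADW_BD)=\int\frac{d^3\mathbf k\,d^3\mathbf k'}{(2\pi)^6}\,
\frac{e^{i\mathbf q\cdot\mathbf r}\,\mathcal N}{(k^2+u^2)(k'^2+u^2)},
\eeq
where $\mathbf q=\mathbf k'-\mathbf k$. By rotational invariance, $\mathcal N$ is a polynomial in $u$, $k^2$, $k'^2$ and $q^2$. A term of $\mathcal N$ that contains the factor $k^2+u^2$ or $k'^2+u^2$ cancels a propagator and is supported at $\mathbf r=0$. For $r>0$ we may therefore set $k^2=k'^2=-u^2$.

The remaining polynomial in $u$ and $q^2$ is determined by its values at real frequencies and angles. There the residue of each propagator is the sum over the two physical helicities, and each vertex is $-4\pi$ times the Hermitian matrix of Born amplitudes. Hence $\mathcal N=2(4\pi)^2(f_Af_B+g_Ag_B)$.

In position space, $q^2$ acts as $-\nabla^2$ on the product of two scalar propagators,
\beq
\Big(\frac{e^{-ur}}{4\pi r}\Big)^2=\frac{1}{(4\pi)^2}\int_{2u}^\infty d\mu\,\frac{e^{-\mu r}}{r}.
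\eeq
Under the integral, $\nabla^2$ is replaced by $\mu^2$. In the variables of Eq.~\eqref{mux}, we obtain
\begin{align} \label{master}
\EG(r)&=-\frac{1}{\pi r}\int_0^\infty du\int_{2u}^\infty d\mu\,e^{-\mu r}\,(f_Af_B+g_Ag_B)\nonumber\\
&=-\frac{1}{2\pi r}\int_0^\infty d\mu\,\mu\,e^{-\mu r}\int_0^1dx\,(f_Af_B+g_Ag_B).
\end{align}

As a check, two quadrupoles have $f_Af_B+g_Ag_B\propto\mu^8\pm(\mu^2-4u^2)^4$, with the upper sign for equal parities. Writing $v=ur$, the inner integral in the first line of Eq.~\eqref{master} is then $256\,r^{-9}e^{-2v}$ times
\beq
\begin{aligned}
&315+630v+585v^2+330v^3+129v^4+42v^5+14v^6+4v^7+v^8,\\
&v^2\,(45+90v+81v^2+42v^3+14v^4+4v^5+v^6),
\end{aligned}
\eeq
for the upper and lower signs, respectively. These are the polynomials found by time-ordered perturbation theory in Refs.~\cite{hao2026} and \cite{hao2025}.

We now substitute Eq.~\eqref{fg} into Eq.~\eqref{master}. By Eq.~\eqref{mono} all terms have the same sign, so sums and integrals can be interchanged. The quantum gravitodiamagnetic potential, in SI units, is found to be
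\beq \label{main}
\EG(r)=-\frac{\hbar G^2}{2\pi c^3}\sum_{n,m\geq2}K_{nm}\,w_{nm}(r),
\eeq
where
\beq \label{w}
w_{nm}(r)=\frac{(2n+2m+1)!}{(2n+1)!\,(2m+1)!}\,\frac{M^A_{2n}M^B_{2m}}{r^{2n+2m+3}},
\eeq
and the coefficients $K_{nm}$ are the rational numbers
\begin{align} \label{K}
K_{nm}&=\int_0^1dx\,(\mathcal F_n\mathcal F_m+\mathcal G_n\mathcal G_m)\nonumber\\
&=\sum_{j=0}^{n-2}\sum_{k=0}^{m-2}\gamma_{nj}\gamma_{mk}I_{j+k}
+\frac{(n-1)(m-1)}{(n+1)(m+1)}\Big(1-\frac{\beta_n+\beta_m}{3}+\frac{\beta_n\beta_m}{5}\Big).
\end{align}
Here $I_k=\int_0^1(1-x^2)^4x^{2k}dx=384\,(2k-1)!!/(2k+9)!!$. It follows from Eq.~\eqref{mono} that $K_{nm}$ increases in each index, and that
\beq \label{Kbounds}
\frac{443}{2835}=K_{22}\leq K_{nm}<K_{\infty\infty}=2\int_0^1dx\,\Big(1-\frac{x^2}{2}\Big)^2=\frac{43}{30}.
\eeq

With $K_{23}=\frac{3163}{13860}$, $K_{24}=\frac{16259}{60060}$ and $K_{33}=\frac{21947}{65520}$, the first three orders of Eq.~\eqref{main} read
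\begin{align} \label{series}
\EG(r)=-\frac{\hbar G^2}{\pi c^3}\bigg[&\frac{443}{225}\,\frac{M_4^AM_4^B}{r^{11}}
+\frac{3163}{420}\,\frac{M_4^AM_6^B+M_6^AM_4^B}{r^{13}}\nonumber\\
&+\frac{16259}{840}\,\frac{M_4^AM_8^B+M_8^AM_4^B}{r^{15}}
+\frac{241417}{5880}\,\frac{M_6^AM_6^B}{r^{15}}+\cdots\bigg].
\end{align}
Since $3987/(25\cdot81)=443/225$, the first term is Eq.~\eqref{HHY}. For spherical objects there is no correction of relative order $a/r$.

Next, we determine where the series converges. Define the form factor
\beq \label{S}
S(\mu)=\int d^3\mathbf y\,\rho(y)\,\frac{\sinh\mu y}{\mu y}=\sum_{n\geq0}\frac{\mu^{2n}M_{2n}}{(2n+1)!}.
\eeq
Averaging $e^{-\mu r}/r$ over a sphere of radius $y$ that does not enclose the singularity multiplies it by $\sinh(\mu y)/(\mu y)$. Therefore, for $r>a_A+a_B$,
\beq \label{U}
\sum_{n,m\geq0}w_{nm}=\frac1r\int_0^\infty d\mu\,\mu\,e^{-\mu r}S_AS_B
=\int\frac{d^3\mathbf y\,d^3\mathbf y'\,\rho_A(y)\rho_B(y')}{|\mathbf r+\mathbf y'-\mathbf y|^3}\equiv U(r),
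\eeq
which is finite. For $r<a_A+a_B$ the integrand of the $\mu$ integral grows exponentially, and it still does so when the first two terms of each form factor are removed. Together with Eq.~\eqref{Kbounds}, this shows that Eq.~\eqref{main} converges for $r>a_A+a_B$ and diverges for $r<a_A+a_B$. If the density has an infinite tail, as for a hydrogen-like ground state, the objects always overlap and the series has meaning only as a formal large-$r$ expansion.

The truncation error can be bounded explicitly. With $\zeta=(a_A+a_B)^2/r^2$, the binomial theorem gives $\sum_{n+m=k}w_{nm}\leq M_0^AM_0^B\zeta^{k+1}/[4(k+1)a_Aa_Br]$. Omitting all terms with $n+m\geq N$ thus changes the potential by less than
\beq
\frac{43\hbar G^2M_0^AM_0^B}{240\pi c^3\,a_Aa_Br}\,\frac{\zeta^{N+1}}{(N+1)(1-\zeta)}.
\eeq

Every term of Eq.~\eqref{main} is a negative multiple of an inverse power of $r$. Consequently,
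\beq
(-1)^k\frac{d^k}{dr^k}\EG(r)<0,\qquad k=0,1,2,\ldots,\qquad r>a_A+a_B.
\eeq
The gravitodiamagnetic force is thus attractive at every separation and for every density profile. Any truncation of the series, Eq.~\eqref{HHY} included, underestimates the magnitudes of both the energy and the force. For example, uniform spheres of a common radius $a$ have $M_{2n}=3M_0a^{2n}/(2n+3)$, and the ratio of Eq.~\eqref{main} to Eq.~\eqref{HHY} is
\beq
1+5.95\,\frac{a^2}{r^2}+25.1\,\frac{a^4}{r^4}+\cdots,
\eeq
where the coefficients are rounded and all omitted terms are positive. The ratio exceeds $1.9$ at $r=3a$, and it exceeds $4$ near contact.

We now examine two limits in which infinitely many multipoles contribute. Both use the sum at fixed $n$,
\beq \label{row}
\sum_{m\geq0}w_{nm}=M^A_{2n}\int\frac{d^3\mathbf y'\,\rho_B(y')}{|\mathbf r+\mathbf y'|^{2n+3}},
\eeq
which is derived in the same way as Eq.~\eqref{U} and is smooth for $r>a_B$.

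First, let the objects approach contact, and let $k\geq0$ be any order for which the derivative $U^{(k)}(r)$ diverges there. For fixed $N$, the terms with $n<N$ or $m<N$ remain bounded, by Eq.~\eqref{row} and its counterpart with A and B exchanged. The other terms all have the same sign and satisfy $K_{NN}\leq K_{nm}<43/30$. Taking the contact limit first and then $N\to\infty$, we obtain
\beq \label{contact}
\lim_{r\to a_A+a_B}\frac{1}{U^{(k)}(r)}\,\frac{d^k}{dr^k}\EG(r)=-\frac{43\hbar G^2}{60\pi c^3}.
\eeq
The leading singularity is therefore that of an inverse-cube potential between mass elements. Its coefficient does not depend on the radii or the density profiles, and it is $43/246$ times the coefficient of the quantum correction to Newton's law~\cite{BDH2003}.

For two shells of unit mass and radii $y$ and $y'$, the integral in Eq.~\eqref{U} is
\beq
\frac{1}{4yy'r}\,\ln\frac{r^2-(y-y')^2}{r^2-(y+y')^2},
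\eeq
the function that also appears for weakly coupled scalar spheres~\cite{MW2008}. For uniform spheres, we integrate it with the weight $16\pi^2\rho_A\rho_By^2y'^2$. On the singular term $\ln(r-y-y')$, the operator $\partial_r^2$ equals $\partial_y\partial_{y'}$, and two integrations by parts give the leading behavior of $U''$. The energy and the force stay finite as the gap $\Delta=r-a_A-a_B$ closes, whereas the force gradient diverges:
\beq
\frac{d^2}{dr^2}\EG\simeq-\frac{43\pi\hbar G^2\rho_A\rho_B}{15c^3}\,\frac{a_Aa_B}{a_A+a_B}\,\ln\frac{a_A+a_B}{\Delta}.
\eeq

Second, let B be uniform, and let $a_B\to\infty$ in Eq.~\eqref{main} with the distance $z=r-a_B>a_A$ held fixed. Each individual $w_{nm}$ tends to zero, while the right-hand side of Eq.~\eqref{row} increases to its half-space value $\pi\rho_BM^A_{2n}/[n(2n+1)z^{2n}]$. Thus, $K_{nm}$ can be replaced by $K_{n\infty}=\int_0^1(\mathcal F_n+\mathcal G_n)(1-\frac12x^2)\,dx$. The half-space values are summable over $n$, so dominated convergence gives
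\beq \label{wall}
\EG\to-\frac{\hbar G^2\rho_B}{c^3}\sum_{n\geq2}\frac{K_{n\infty}M^A_{2n}}{2n(2n+1)z^{2n}}
=-\frac{31\hbar G^2\rho_BM_4^A}{1400\,c^3z^4}\Big[1+O\Big(\frac{a_A^2}{z^2}\Big)\Big],
\eeq
where we used $K_{2\infty}=31/70$. As a small object approaches a large one, the potential changes from $r^{-11}$ to $z^{-4}$.

\section{The cross interactions}
\label{sec_cross}

The gravitodiamagnetic vertex of A can also exchange two gravitons with the mass of B, or with its gravitoelectric response. At first order in $G$ and fixed frequency, the mass elements of a self-gravitating object scatter independently, since pressure and binding enter at higher order. The complete amplitudes of B are then the point-mass amplitudes~\cite{Dolan2008} with the mass replaced by the form factor,
\beq \label{full}
f_B=GS_B\,\frac{(1-s)^2}{s}=GS_B\,\frac{(1-x^2)^2}{x^2},\qquad
g_B=GS_B\,s=\frac{GS_B}{x^2}.
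\eeq
For the even-parity response, this describes frequencies well above the oscillation frequencies $\omega_B\sim\sqrt{G\rho_B}$. The gravitoelectric terms below therefore refer to the near regime, $r\ll\omega_B^{-1}$. For objects of comparable size, this regime includes all separations at which $a/r$ is appreciable. No such restriction applies to Eq.~\eqref{main} or to the term proportional to $M_0^B$.

The terms of Eq.~\eqref{full} proportional to $M^B_{2m}$ with $m\geq1$ contain finitely many multipoles, and the derivation of Eq.~\eqref{master} applies once the couplings to $E_{ij}$ are included. The point-mass amplitude has a graviton pole, and for it we rely on the two-graviton unitarity calculation of Ref.~\cite{Holstein2017}. Eq.~\eqref{master} is the static limit of that calculation, with $x$ the cosine of the crossed-channel scattering angle. Recoil only regulates the singularities at $x=0$. For two point masses, for instance, the finite part of $\int_0^1[(1-x^2)^4+1]\,x^{-4}dx$ is $41/5$, and Eq.~\eqref{master} returns the quantum correction quoted in Sec.~\ref{sec_intro}.

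Using Eq.~\eqref{fg} for A and Eq.~\eqref{full} for B, the integral over $x$ is
\beq \label{J}
J_n=\int_0^1dx\,\frac{\mathcal G_n-(1-x^2)^2\mathcal F_n}{x^2}
=\frac{n-1}{n+1}\Big(\frac{93}{35}-\beta_n\Big)-\sum_{j=1}^{n-2}\gamma_{nj}I_{j-1}.
\eeq
No regulator is needed here, because $\mathcal F_n(0)=\mathcal G_n(0)$ makes the integrand a polynomial. Subtracting the part already counted in Eq.~\eqref{main}, we obtain the cross potential
\beq \label{cross}
\Delta E^{\mathrm{cross}}_{AB}(r)=-\frac{\hbar G^2}{2\pi c^3}\sum_{n\geq2}\sum_{m\geq0}(J_n-K_{nm})\,w_{nm}(r)+(A\leftrightarrow B),
\eeq
where $\mathcal F_m$, $\mathcal G_m$ and $K_{nm}$ are zero for $m=0,1$. The terms with $m=0$ involve the mass of B, and those with $m\geq1$ involve its gravitoelectric response. Since $J_n<93/35$, the series converges for $r>a_A+a_B$.

All its terms are attractive. Indeed, Eq.~\eqref{mono} gives
\begin{align}
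J_n-K_{nm}&=\int_0^1dx\,\bigg[\mathcal G_n\Big(\frac{1}{x^2}-\mathcal G_m\Big)-\mathcal F_n\Big(\frac{(1-x^2)^2}{x^2}+\mathcal F_m\Big)\bigg]\nonumber\\
&\geq\int_0^1dx\,\mathcal G_n\,(2-x^2-\mathcal F_m-\mathcal G_m)>0.
\end{align}
With $J_2=31/35$, the leading terms are
\beq
\Delta E^{\mathrm{cross}}_{AB}(r)=-\frac{31\hbar G^2M_4^A}{70\pi c^3}\Big(\frac{M_0^B}{r^7}+\frac{7M_2^B}{r^9}\Big)+(A\leftrightarrow B)+O(r^{-11}).
\eeq
The $r^{-7}$ term is the gravitomagnetic counterpart of the quantum potential between a mass and a gravitoelectrically polarizable object~\cite{Holstein2017}. The $r^{-9}$ term has the opposite sign to the cross term of Ref.~\cite{hao2025}, where the gravitomagnetic response is paramagnetic. Eqs.~\eqref{main} and \eqref{cross} together contain every two-graviton contribution of order $G^2$ that has at least one gravitodiamagnetic vertex.

\section{Summary}
\label{sec_sum}

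In this work, we have extended the quantum gravitodiamagnetic interaction from widely separated spherical objects to spherical objects with any gap between them. At first order in $G$, we obtained the gravitodiamagnetic response for all multipoles and frequencies and summed it into two explicit families of polynomials. This gave the potential at order $G^2$ as a convergent series with rational coefficients, whose leading term is the result of Ref.~\cite{hao2026}. The force is always attractive and always stronger than the $r^{-11}$ law predicts. Its first correction is of relative order $a^2/r^2$, its singularity at contact has the universal coefficient $43/(60\pi)$, and near a large object the potential scales as $z^{-4}$. The cross interactions with the mass and with the near-regime gravitoelectric response are attractive as well.

These results are exact in the sizes, but not in $G$. We expect the higher orders, which we have not calculated, to be small when the Schwarzschild radii and the Planck length are small compared with the radii and the gap. The purely gravitoelectric interaction~\cite{Ford2016} is a separate contribution, and for Newtonian objects it is the larger one~\cite{hao2026}.

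\appendix

\section{The odd-parity phase shifts}
\label{appA}

Write the background metric as $-e^{\nu}dt^2+e^{\lambda}dy^2+y^2d\Omega^2$, with $e^{-\lambda}=1-2G\mathcal M(y)/y$ and $\mathcal M(y)$ the enclosed mass. Let $\Lambda=\ell(\ell+1)$ and $\eta=e^{(\nu-\lambda)/2}$. Odd-parity perturbations of a perfect-fluid sphere with pressure $p$ obey~\cite{RW1957,Kojima1992,Stratton2019}
\beq \label{RW}
-(\eta X')'+VX=0,\qquad
V=e^{(\nu+\lambda)/2}\Big[\frac{\Lambda}{y^2}-\frac{6G\mathcal M}{y^3}+4\pi G(\rho-p)\Big]-\frac{\omega^2}{\eta},
\eeq
where a prime denotes $d/dy$. The pressure is itself of order $G$ and can be dropped. The regular solution for $G=0$ is $X_0=\omega y\,j_\ell(\omega y)$. If $\Delta\eta$ and $\Delta V$ are the first-order differences between the object and a point particle of the same mass, the Born formula gives
\beq \label{Born}
\delta^{\mathrm{GDM}}_\ell=-\frac1\omega\int_0^\infty dy\,\big(\Delta\eta\,X_0'^2+\Delta V\,X_0^2\big).
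\eeq
Both differences vanish outside the object, so no Coulomb phase appears. The integral converges at the origin, and the boundary term there vanishes, because $X_0=O(y^{\ell+1})$.

Eq.~\eqref{Born} is linear in $\rho$, so it suffices to evaluate the contribution of a shell of mass $dM$ and radius $b$. Inside the shell, $\mathcal M=0$ and $\eta=e^{(\nu+\lambda)/2}=1-G\,dM/b$. For the point mass, $\mathcal M=dM$, $\eta=1-2G\,dM/y$ and $e^{(\nu+\lambda)/2}=1$. Thus, for $y\leq b$,
\beq
\Delta\eta=G\,dM\Big(\frac2y-\frac1b\Big),\qquad
\Delta V=\omega^2\Delta\eta+G\,dM\Big[-\frac{\Lambda}{by^2}+\frac{6}{y^3}+\frac{\delta(y-b)}{b^2}\Big].
\eeq
Let $Z=X_0^2$. The free equation gives $X_0'^2=\frac12Z''+(\omega^2-\Lambda/y^2)Z$, and the contribution of the shell becomes
\beq \label{shell}
-\frac{G\,dM}{\omega}\bigg\{\int_0^bdy\,\Big[\Big(\frac2y-\frac1b\Big)\Big(\frac{Z''}{2}+2\omega^2Z\Big)+\frac{6-2\Lambda}{y^3}Z\Big]+\frac{Z(b)}{b^2}\bigg\}.
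\eeq

The standard series for the square of a Bessel function reads
\beq
Z=\sum_{n\geq\ell}Z_n\,(\omega y)^{2n+2},\qquad
Z_n=\frac{(-1)^{n-\ell}\,4^n\,(n!)^2}{(2n+1)!\,(n-\ell)!\,(n+\ell+1)!}.
\eeq
Its coefficients satisfy $2nZ_{n-1}=-(2n+1)[n(n+1)-\Lambda]Z_n$, with $Z_{\ell-1}=0$. Hence
\beq
\frac{Z''}{2}+2\omega^2Z=\Lambda\sum_{n\geq\ell}\frac{2n+1}{n}\,Z_n\,\omega^{2n+2}y^{2n}.
\eeq
Since $\int_0^b(2/y-1/b)\,y^{2n}dy=(n+1)b^{2n}/[n(2n+1)]$, the expression in braces in Eq.~\eqref{shell} equals
\beq
\sum_{n\geq\ell}Z_n\,\omega^{2n+2}b^{2n}\Big[\frac{\Lambda(n+1)}{n^2}+\frac{3-\Lambda}{n}+1\Big]
=\sum_{n\geq\ell}Z_n\,\omega^{2n+2}b^{2n}\,\frac{n(n+3)+\Lambda}{n^2}.
\eeq
Integration over the shells replaces $b^{2n}dM$ by $M_{2n}$, which gives Eqs.~\eqref{delta} and \eqref{eps}.

\section{Summation of the partial waves}
\label{appB}

In terms of Jacobi polynomials,
\beq
d^\ell_{2,2}=(1-s)^2P^{(0,4)}_{\ell-2}(1-2s),\qquad d^\ell_{2,-2}=s^2P^{(4,0)}_{\ell-2}(1-2s).
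\eeq
Each family is orthogonal on $0\leq s\leq1$, with squared norm $1/(2\ell+1)$. For an integer $k\geq2$, the Rodrigues formula and $\ell-2$ integrations by parts give
\begin{align}
\int_0^1ds\,s^k\,d^\ell_{2,-2}&=\frac{(-1)^\ell\,(k-2)!\,(k+2)!}{(k-\ell)!\,(k+\ell+1)!},\label{mom1}\\
\int_0^1ds\,s^{k-2}(1-s)^2\,d^\ell_{2,2}&=\frac{(-1)^\ell\,[(k-2)!]^2\,\Lambda(\Lambda-2)}{(k-\ell)!\,(k+\ell+1)!}.\label{mom2}
\end{align}
Both integrals vanish for $\ell>k$.

According to Eqs.~\eqref{partial} and \eqref{delta}, the coefficients of $G(-4\omega^2)^nM_{2n}/(2n+1)!$ in $f^{\mathrm{GDM}}$ and $g^{\mathrm{GDM}}$ are $-\Sigma_n^+$ and $\Sigma_n^-$, respectively, where
\beq
\Sigma^\pm_n=\frac12\sum_{\ell=2}^n(2\ell+1)(-1)^\ell\varepsilon_{\ell n}\,d^\ell_{2,\pm2}.
\eeq
The helicity-reversing sum is
\beq \label{Sminus}
\Sigma_n^-=\frac{n-1}{n+1}\,\big(s^n-\beta_ns^{n-1}\big).
\eeq
To verify this, note that the right-hand side is $s^2$ times a polynomial of degree $n-2$, since $\beta_2=0$. By Eq.~\eqref{mom1}, its integral against $d^\ell_{2,-2}$ is
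\beq
\frac{(-1)^\ell\,(n-1)!\,n!}{(n-\ell)!\,(n+\ell+1)!}\Big[n+2-\frac{n(n+1)-\Lambda}{2n}\Big]=\frac12(-1)^\ell\varepsilon_{\ell n},
\eeq
as required.

To obtain $\Sigma_n^+$, we convert a series in $d^\ell_{2,-2}$ into the series in $d^\ell_{2,2}$ with the same coefficients. Such a conversion is used, in integral form, to separate the two parities of the polarization of the cosmic microwave background~\cite{Chon2004}. Here a differential form is more convenient. The polynomial $\psi=P^{(2,2)}_{\ell-2}(1-2s)/[\ell(\ell-1)]=\frac12\,{}_2F_1(2-\ell,\ell+3;3;s)$ satisfies
\beq \label{psi}
d^\ell_{2,2}=(1-s)^2\,\partial_s^2\big[s^2\psi\big],\qquad
d^\ell_{2,-2}=s^2\,\partial_s^2\big[(1-s)^2\psi\big].
\eeq
The first identity follows by differentiating the hypergeometric series, and the second by the reflection $s\to1-s$. By linearity, $\Sigma_n^+$ and $\Sigma_n^-$ are generated in the same way by one polynomial $\psi_n$. This polynomial is fixed by $\Sigma_n^-$, because the second operator in Eq.~\eqref{psi} annihilates no nonzero polynomial. The identity
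\beq
(1-s)^2\sum_{k=0}^{n-2}(n-k)s^k=n-(n+1)s-s^{n-1}+2s^n
\eeq
shows that $\psi_n=\sum_{k=0}^{n-2}(n-k)s^k/[2n(n+1)]$ reproduces Eq.~\eqref{Sminus}. Therefore,
\beq \label{Splus}
\Sigma_n^+=\frac{(1-s)^2}{2n(n+1)}\sum_{k=0}^{n-2}(n-k)(k+1)(k+2)\,s^k.
\eeq
Setting $s=x^{-2}$ and $j=n-2-k$, we find $x^{2n}\Sigma_n^+=\mathcal F_n$ and $x^{2n}\Sigma_n^-=\mathcal G_n$. Since $(-4\omega^2)^n=\mu^{2n}x^{2n}$, this proves Eq.~\eqref{fg}.

Finally, we check Eq.~\eqref{delta} without using the Regge-Wheeler equation. Inverting Eq.~\eqref{partial} gives $\delta^-_\ell=\omega\int_0^1ds\,(f\,d^\ell_{2,2}-g\,d^\ell_{2,-2})$. In the sum of point-mass amplitudes, Eq.~\eqref{full}, the coefficients of $G(-4\omega^2)^nM_{2n}/(2n+1)!$ in $f$ and $g$ are $s^{n-1}(1-s)^2$ and $s^{n+1}$. For $n\geq1$, Eqs.~\eqref{mom1} and \eqref{mom2} with $k=n+1$ give their contribution to the integral as
\beq
\frac{(-1)^\ell\,[(n-1)!]^2\,[\Lambda(\Lambda-2)-n(n+1)(n+2)(n+3)]}{(n+1-\ell)!\,(n+\ell+2)!}.
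\eeq
The last bracket in the numerator factorizes as $-[\Lambda+n(n+3)](n+1-\ell)(n+\ell+2)$. The contribution is thus $-(-1)^\ell\varepsilon_{\ell n}$ for $\ell\leq n$ and zero otherwise, in agreement with Eq.~\eqref{delta} for all $\ell$ and $n$.

\end{document}
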